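\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem*{assA}{(A)}
\newtheorem*{assH}{(H)}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\dist}{\mathrm{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Central Limit Theorem and a Universal Phase Transition for the Size and the Fringe Subtrees of Split Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{We study the fluctuations of the number of nodes, the number of leaves and the number of fringe subtrees of a given type in an arbitrary split tree with $n$ balls and split vector $(V_1,\dots,V_b)$. All these numbers have variance at most $n^{1+o(1)}$ if and only if every root of $\E\sum_iV_i^z=1$ with $\Re z>\frac12$ is almost surely a root of $\sum_iV_i^z=1$, with at least the same multiplicity. In that case each of them is asymptotically normal, unless it is deterministic. No density or non-lattice assumption is made, and the roots may lie on the line $\Re z=\frac12$ or accumulate at it. In the other phase we find the upper growth exponent of the variance, and we show that normality fails if the split vector has a density or takes finitely many values. The phase transitions known for $m$-ary search trees and quadtrees, and their absence for tries and digital search trees, are thus governed by one criterion.}
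\end{abstract}

\section{Introduction}
\subsection{Preliminaries}

Split trees were introduced by Devroye \cite{devroye} as a common model for binary and $m$-ary search trees, quadtrees, median-of-$(2k+1)$ trees, simplex trees, tries and digital search trees. The depths, the total path length and the number of random cuttings have limit laws that hold throughout large parts of this class. The most basic parameter, the number of nodes $N$, is less well understood. For instance, Holmgren's 1-stable limit law for the number of records and cuttings \cite{cuts} had to assume an error bound for $\E(N)$, and the only available information on the fluctuations was $\Var(N)=o(n^2)$. In this paper \emph{we prove a central limit theorem for $N$ and for all counts of fringe subtrees in general split trees}, under a condition on the split vector which is necessary and sufficient for all these variances to be almost linear.

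\medskip
\textbf{The model.} Fix integers $b\ge2$, $s\ge1$ and $s_0,s_1\ge0$ with $s_0\le s$ and
\[\nu:=s_0+bs_1\le s+1,\]
and a random probability vector $\V=(V_1,\dots,V_b)$. Every vertex $v$ of the infinite $b$-ary tree carries an independent copy $\V_v$ of $\V$. The root receives $n$ balls. A vertex that receives $n_v\le s$ balls keeps all of them. A vertex that receives $n_v>s$ balls keeps $s_0$ of them, and its children receive
\[(s_1,\dots,s_1)+\mathrm{Multinomial}(n_v-\nu,\V_v).\]
The split tree $T^n$ consists of the vertices with $n_v>0$, each marked with the number of balls it keeps. The subtree $T_v$ formed by $v$ and its descendants is called a \emph{fringe subtree}. We make one assumption throughout.

\begin{assA} Almost surely $\max_iV_i<1$.\end{assA}

By a \emph{fringe functional} we mean a sum
\[F(T)=\sum_{v\in T}f(T_v),\]
where $f$ is bounded and equals a constant $c_0$ on all trees with more than $K$ balls, for some $K\ge s$. Examples are $N$, the number of leaves, the number of fringe subtrees of a given shape, the number $F_k$ of vertices with $n_v=k$, and all finite linear combinations of these. We write
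\[a_n:=\E F(T^n),\qquad \sigma_n^2:=\Var F(T^n),\qquad a_0=\sigma_0=0.\]
We call $F$ \emph{deterministic} if $\sigma_n=0$ for all $n$, as happens for $N$ in the binary search tree. We call $F$ \emph{asymptotically normal} if $(F(T^n)-a_n)/\sigma_n$ converges in distribution to the standard normal law.

\subsection{Some Known Results for Split Trees}

\subsubsection{Results for General Split Trees}

Devroye \cite{devroye} proved limit laws for the depth of a ball, and Broutin and Holmgren \cite{BH} treated the total path length. For non-lattice split vectors Holmgren \cite{novel} showed by renewal theory that
\begin{equation}\label{known}
\E(N)=\alpha n+o(n),\qquad \Var(N)=o(n^2).
\end{equation}
Fringe subtrees of general split trees are also the subject of the recent paper by Holmgren, Ischebeck and Janson \cite{HIJ}. As far as we know, no central limit theorem for $N$ or for fringe counts has been available for the class as a whole.

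\subsubsection{Results for Particular Trees and Related Models}

The size of the $m$-ary search tree is asymptotically normal for $3\le m\le26$ but not for $m\ge27$; see Mahmoud and Pittel \cite{MP} and Chern and Hwang \cite{CH}. The latter paper also treats median-of-$(2k+1)$ trees. Normal laws for fringe subtrees of $m$-ary search trees were obtained from P\'olya urns in \cite{HJS}. Chern, Fuchs and Hwang \cite{CFH} found a similar transition for quadtrees between dimensions 8 and 9. For tries there is no transition \cite{JR,tries}; for digital search trees see \cite{HHLMP}. These proofs use the special form of each model.

The closest general result is that of Janson and Neininger \cite{JN} on fragmentation trees, which are continuous analogues of split trees without balls. Under regularity assumptions that include absolute continuity, they show that the phase is decided by the position of the second root of $\E\sum_iV_i^z=1$ relative to the line $\Re z=\frac12$. The same line governs Crump--Mode--Jagers processes \cite{IKM}. For a general split vector there need not be a second root: there may be infinitely many roots with real parts tending to 1, as there are for tries. So the position of the roots alone cannot decide the question.

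\subsection{The Main Theorem}

For $\Re z>0$, with $0^z:=0$, let
\[\Lambda_\V(z):=\sum_{i=1}^bV_i^z,\qquad \Lambda(z):=\E\Lambda_\V(z).\]
These functions are analytic and bounded by $b$. The function $\Lambda$ is strictly decreasing on $(0,\infty)$, and $\Lambda(1)=1$. Hence all roots of $\Lambda(z)=1$ satisfy $\Re z\le1$. Our condition is the following.

\begin{assH} Every zero of $1-\Lambda$ with $\Re z>\frac12$ is almost surely a zero of $1-\Lambda_\V$ of at least the same multiplicity.\end{assH}

To describe a single functional $F$, let
\begin{equation}\label{rdef}
r_n:=a_n-\sum_{i=1}^b\E\,a_{\Bin(n,V_i)},\qquad R^*(z):=\sum_{n\ge2}r_n\frac{\Gamma(n-z)}{n!}.
\end{equation}
The sequence $r_n$ is bounded (Lemma \ref{smooth}), so $R^*$ is analytic for $0<\Re z<2$. In this strip define the random meromorphic function
\begin{equation}\label{Phi}
\Phi_\V(z):=R^*(z)\,\frac{\Lambda_\V(z)-\Lambda(z)}{1-\Lambda(z)}.
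\end{equation}
We call $z$ \emph{active} if $\Phi_\V$ has a pole at $z$ with positive probability, and we set
\[\rho(F):=\sup\big(\{\tfrac12\}\cup\{\Re z: z\text{ is active}\}\big).\]
Let $\rho_0$ be defined in the same way with $R^*$ replaced by 1. Thus $\rho_0$ depends only on the law of $\V$, and (H) says that $\rho_0=\frac12$.

\begin{thm}\label{main}
Consider any split tree satisfying (A), and let $F$ be a fringe functional that is not deterministic.
\begin{enumerate}
\item[(i)] $\displaystyle\limsup_{n\to\infty}\frac{\ln\sigma_n^2}{\ln n}=2\rho(F)$.
\item[(ii)] If $\rho(F)=\frac12$, then $F$ is asymptotically normal, and there are constants $c,C>0$ with $cn\le\sigma_n^2\le n\ln^Cn$ for large $n$.
\item[(iii)] $\rho(F)\le\rho_0$, and $\sup_k\rho(F_k)=\rho_0$.
\end{enumerate}
In particular, all fringe functionals have variance at most $n^{1+o(1)}$ if and only if (H) holds, and then all of them are asymptotically normal or deterministic.
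\end{thm}

The phase therefore does not depend on $s$, $s_0$ or $s_1$. The next theorem gives the converse of (ii) under either of the following conditions:
\begin{enumerate}
\item[(a)] the equation $\Lambda(z)=1$ has finitely many roots with $\Re z>\frac13$;
\item[(b)] $\V$ takes finitely many values.
\end{enumerate}
By the Riemann--Lebesgue lemma, (a) holds if each $V_i$ has a density. Each of the examples listed at the start of the paper satisfies (a) or (b).

\begin{thm}\label{converse}
Assume (A) and either (a) or (b). A fringe functional $F$ that is not deterministic is asymptotically normal if and only if $\rho(F)=\frac12$.
\end{thm}

Away from the critical line the variance is linear.

\begin{thm}\label{linear}
Assume (A). If for some $\delta>0$ no point with $\Re z>\frac12-\delta$ is active, then $\sigma_n^2=\Oh(n)$. If (a) holds and $z=1$ is the only root of $\Lambda(z)=1$ with $\Re z\ge\frac12$, then $\sigma_n^2/n$ converges for every $F$, and any finite family of fringe functionals, centred and divided by $\sqrt n$, has a joint normal limit.
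\end{thm}

\begin{rem}
If $\V$ is a permutation of a fixed vector, then $\Lambda_\V=\Lambda$ and no point is active. So in every such tree, including all tries and digital search trees with any bucket size, each non-deterministic fringe functional is asymptotically normal with variance of order $n$.
\end{rem}

\begin{rem}
For the $d$-dimensional quadtree, $\Lambda_\V(z)=\prod_{j=1}^d(U_j^z+(1-U_j)^z)$ with independent uniform $U_j$, and $\Lambda(z)=(2/(z+1))^d$. The roots are $2e^{2\pi ij/d}-1$, and $\Lambda_\V(z)=1$ holds almost surely only for $z=1$. Since $\cos(2\pi/d)<\frac34$ exactly when $2\le d\le8$, all fringe counts are jointly asymptotically normal for $d\le8$. For $d\ge9$ some $F_k$ is not asymptotically normal. With the root locations given in \cite{CH}, the same reasoning puts the transition between $b=26$ and $b=27$ for simplex trees and $b$-ary search trees, and between $k=58$ and $k=59$ for median-of-$(2k+1)$ trees.
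\end{rem}

\begin{rem}
Take $b=2$, $s=1$ and $s_0=s_1=0$, and let $\V$ be $(\frac12,\frac12)$ or $(\frac13,\frac23)$ with equal probabilities. For $F=N$ we have $r_n=1$ for $n\ge2$, so $R^*(z)=\Gamma(2-z)/z$ has no zeros. The only root of $\Lambda(z)=1$ with $\Re z=1$ is $z=1$. Every other root is active, because $2^{1-z}\ne1$ there. By Dirichlet's approximation theorem there are $\omega_j\to\infty$ with $\Lambda(z+i\omega_j)\to\Lambda(z)$ locally uniformly, so by Hurwitz's theorem there are such roots with real parts tending to 1. Hence $\rho(N)=1$. Each of the two vectors alone gives a trie of asymptotically normal size. For their mixture $N$ is not asymptotically normal, and the variance bound in (\ref{known}) cannot be improved by any power of $n$.
\end{rem}

\begin{rem}
Under (a), the expansion (\ref{expansion}) below gives $\E(N)=\alpha n+\Oh(n^{1-\delta})$ for some $\delta>0$. Thus assumption (A3) of \cite{cuts} holds for these trees.
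\end{rem}

\begin{rem}
Two points are left open. Without (a) or (b) we find the variance exponent when $\rho(F)>\frac12$, but we do not prove that normality fails. Also, we do not decide whether $\rho(N)=\rho_0$ whenever $N$ is not deterministic, since $R^*$ might vanish at a root.
\end{rem}

\subsection{Subtree Sizes and a Random Walk}

\subsubsection{Subtrees}

For $n>s$ let $T_1,\dots,T_b$ be the subtrees of the root, and let $n_1,\dots,n_b$ be their numbers of balls. Given $\V$, the number $n_i$ is distributed as $s_1+\Bin(n-\nu,V_i)$. We often use the standard bounds
\begin{equation}\label{binom}
\E(1+B)^\theta\le C_\theta(1+\lambda)^\theta,\qquad \|B-\lambda\|_p\le C_p(1+\lambda)^{1/2},
\end{equation}
valid for real $\theta$, for $p\ge1$, and for $B$ binomial or Poisson with mean $\lambda$. Let $d(v)$ be the depth of $v$, and let $W_v$ be the product of the components of the split vectors along the path from the root to $v$. Induction on the depth gives
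\begin{equation}\label{nv}
\|n_v-nW_v\|_2\le Cd(v)\sqrt n.
\end{equation}

\subsubsection{The Size-Biased Walk}

As in \cite{novel,BH}, let $X>0$ have the law given by $\E g(X)=\E\sum_iV_i\,g(-\ln V_i)$. Let $S_j=X_1+\dots+X_j$ be a sum of independent copies of $X$. Then
\begin{equation}\label{manytoone}
\E\sum_{d(v)=j}W_v\,g(-\ln W_v)=\E g(S_j),\qquad \E e^{\theta S_j}=\Lambda(1-\theta)^j\le b^j\quad(\theta<1).
\end{equation}
The expected number of $S_j$ in an interval of length 1 is bounded. By Markov's inequality, for large $t$ and $j\le\sqrt t$,
\begin{equation}\label{ld}
\E\big(e^{S_j/4};\,S_j>t/2\big)\le e^{-t/8}b^{\sqrt t}\le e^{-t/10}.
\end{equation}

\section{Proofs}

\subsection{Notation}

Constants $c,C>0$ may depend on the model, on $F$ and on fixed exponents. They never depend on $n$, $x$, $t$ or the value of $\V$. The exponent $\epsilon>0$ is arbitrarily small and may change from line to line. We write $\Delta g_n=g_{n+1}-g_n$.

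For $n>K$ we have
\begin{equation}\label{decomp}
F(T^n)-a_n=D_n+\sum_i\big(F(T_i)-a_{n_i}\big),\qquad D_n:=c_0+\sum_ia_{n_i}-a_n.
\end{equation}
Here $\E D_n=0$, and with $\gamma_n:=\E D_n^2$,
\begin{equation}\label{varrec}
\sigma_n^2=\gamma_n+\sum_i\E\sigma_{n_i}^2 .
\end{equation}
We use the Poisson transforms
\[A(x):=\E a_{\Po(x)},\qquad R(x):=\E r_{\Po(x)}=A(x)-\sum_i\E A(xV_i).\]
Poisson and Mellin transforms are standard tools for digital trees; see \cite{FGD,JS}. The effect of the split vector of the root will be measured by
\[G(x)=G_\V(x):=\sum_iA(xV_i)-\E\sum_iA(xV_i),\]
and the effect of the multinomial sampling by
\[h(x):=\E\big(A'(xe^{-X})-A'(x)\big)^2 .\]

\subsection{Expressing the Fluctuations through the Split Vectors}

\begin{Lemma}\label{count}
\begin{enumerate}
\item[(i)] For $y\ge s$, the number of vertices with $n_v>y$ has mean at most $Cn/y$ and finite moments of all orders. In particular $F(T^n)$ has finite moments.
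\item[(ii)] There is $C_1$ such that, for $0<\delta<1$, the number of vertices with $W_v>\delta$ exceeds $C_1/\delta$ with probability at most $e^{-1/\delta}$.
\item[(iii)] If $F$ is not deterministic, then $\sigma_n^2\ge cn$ for large $n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Call a vertex with $k>s$ balls good if each of its children receives at most $(1-c)k$ balls. By (A), if $c$ is small, this has probability at least $c$ for every $k>s$. The vertices with $y<n_v\le2y$ lie on at most $n/y$ disjoint downward paths, and each path contains at most $C$ good vertices. Summing over dyadic ranges, at most $Cn/y$ good vertices have $n_v>y$. Reveal the splits one at a time. For $n>y$, the number of vertices with $n_v>y$ is then stochastically at most the waiting time for $\lfloor Cn/y\rfloor+1$ successes in trials with success probability $c$.

(ii) Use the same argument, calling $v$ good if all components of $\V_v$ are at most $1-c$. At most $C/\delta$ good vertices have $W_v>\delta$. A Chernoff bound gives the claim.

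(iii) Suppose $\sigma_k>0$; then $k>s$. Let $K_1=\max(K+1,k+\nu)$. If the root has $j\ge K_1$ balls, some child has $k$ balls with positive probability, so $\sigma_j>0$ by (\ref{varrec}). For $n>K_2>K_1$, consider the vertices with $n_v\le K_2$ whose parent has more than $K_2$ balls. By (i), the expected number of balls that are kept above these vertices, or belong to those of them with $n_v<K_1$, is at most $C(s_0+bK_1)n/K_2$. This is at most $n/2$ if $K_2$ is a large constant. So on average at least $n/(2K_2)$ of these vertices have $K_1\le n_v\le K_2$. Given the splits above them, their subtrees are independent. Hence $\sigma_n^2\ge (n/2K_2)\min_{K_1\le j\le K_2}\sigma_j^2$.
\end{proof}

\begin{Lemma}\label{rec}
Let $k\ge0$ be an integer, and let $d\ge0$, $k+\theta>1$ and $0<\lambda<1/\Lambda(k+\theta)$. Put $w(n)=(1+n)^\theta\ln^d(e+n)$. If
\[|g_n|\le\lambda\sum_i\E\big(V_i^k|g_{n_i}|\big)+Cw(n)\]
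for large $n$, then $g_n=\Oh(w(n))$.
\end{Lemma}

\begin{proof}
By (\ref{binom}), the ratio $V_i^k\,\E(w(n_i)\mid\V)/w(n)$ is bounded, and its upper limit is at most $V_i^{k+\theta}$. Hence there is $q<1$ such that, for large $n$,
\[|g_n|/w(n)\le q\max_{j\le n}|g_j|/w(j)+C .\]
So the maximum stays bounded.
\end{proof}

The next lemma shows that the mean is smooth in $n$, whatever the law of $\V$.

\begin{Lemma}\label{smooth}
The sequences $\Delta a_n$ and $r_n$ and the function $A'$ are bounded. For $k\ge1$,
\[A^{(k+1)}(x)=\Oh\big((1+x)^{-k+\epsilon}\big),\qquad R^{(k)}(x)=\Oh\big((1+x)^{-k+\epsilon}\big).\]
Moreover,
\begin{equation}\label{depo}
a_n=A(n)+\Oh\big((1+n)^\epsilon\big),\qquad \Delta a_n=A'(n)+\Oh\big((1+n)^{-1/2+\epsilon}\big),
\end{equation}
and for every $k$,
\begin{equation}\label{Rdecay}
|R^*(z)|\le C_k(1+|z|)^{-k},\qquad \tfrac14\le\Re z\le\tfrac32 .
\end{equation}
\end{Lemma}

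\begin{proof}
For any sequence $g$,
\begin{equation}\label{bindiff}
\E g_{j+\Bin(\ell+1,p)}-\E g_{j+\Bin(\ell,p)}=p\,\E\Delta g_{j+\Bin(\ell,p)}.
\end{equation}
Hence, for $n>K$ and $k\ge1$,
\[\Delta^ka_n=\sum_i\E\big(V_i^k\,\Delta^ka_{n_i}\big).\]
For $k=1$ this expresses $\Delta a_n$ as an average of the $\Delta a_j$ with $j\le n$, and by (A) the weight of $j=n$ is less than 1. So $\Delta a_n$ is bounded. For $k\ge2$, Lemma \ref{rec} gives $\Delta^ka_n=\Oh(n^{1-k+\epsilon})$.

Let $B_j(\ell)=\sum_i\E a_{j+\Bin(\ell,V_i)}$. For $n>K$,
\begin{equation}\label{rB}
r_n=c_0+B_{s_1}(n-\nu)-B_0(n).
\end{equation}
Thus $r_n-c_0$ is a sum of boundedly many terms $\pm\sum_i\E(V_i^\iota\Delta a_{j+\Bin(\ell,V_i)})$ with $\iota\in\{0,1\}$ and with $j$ and $n-\ell$ fixed. Each term is bounded. By (\ref{bindiff}) and (\ref{binom}), its $k$-th difference in $\ell$ is at most
\[C\sum_i\E\big(V_i^k(1+\ell V_i)^{-k+\epsilon}\big)\le C(1+\ell)^{-k+\epsilon}.\]
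The $k$-th derivative of a Poisson transform is the Poisson transform of the $k$-th difference. So the bounds on $A$ and $R$ follow from (\ref{binom}).

By considering separately the cases $1+x'\ge(1+x)/2$ and $1+x'<(1+x)/2$, we get for all $x,x'\ge0$
\begin{equation}\label{taylor}
\begin{split}
|A'(x')-A'(x)|&\le C|x'-x|(1+x)^{-1+\epsilon},\\
|A(x')-A(x)-(x'-x)A'(x)|&\le C(x'-x)^2(1+x)^{-1+\epsilon}.
\end{split}
\end{equation}
The same inequalities hold for $a$ and $\Delta a$ at integer points. Averaging them over $x'=\Po(n)$, with $x=n$, gives (\ref{depo}).

Finally, $r_0=r_1=0$. Hence $R^*(z)=\int_0^\infty R(x)x^{-z-1}dx$, and $(x\frac{d}{dx})^kR(x)=\Oh(\min(x^2,x^\epsilon))$. Repeated integration by parts gives (\ref{Rdecay}).
\end{proof}

\begin{Lemma}\label{approx}
For $x\ge K+1$ and $n=\lfloor x\rfloor$,
\[\|D_n-G(x)\|_4\le C\sqrt x,\qquad \|D_n-G(x)\|_2\le C\sqrt{xh(x)}+Cx^\epsilon,\qquad h(x)\le \frac{C}{\ln x}.\]
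\end{Lemma}

\begin{proof}
Let $\xi_i=n_i-xV_i$. Then $\sum_i\xi_i=\Oh(1)$, and given $\V$ we have $\|\xi_i\|_p\le C_p(1+xV_i)^{1/2}$. By (\ref{depo}) and (\ref{taylor}),
\[\sum_ia_{n_i}=\sum_iA(xV_i)+\sum_i\big(A'(xV_i)-A'(x)\big)\xi_i+\mathrm{err},\qquad\|\mathrm{err}\|_4\le Cx^\epsilon.\]
The second sum on the right has $L^4$ norm at most $C\sqrt x$ and second moment at most $C(1+xh(x))$. Subtracting expectations gives the first two bounds.

For the third we use
\begin{equation}\label{Aprime}
A'(x)=\E A'(xe^{-X})+R'(x),\qquad |R'(x)|\le Cx^{-1/2}.
\end{equation}
Let $x$ be large, $J=\lfloor\ln x/(4\ln b)\rfloor$ and $P=A'(xe^{-S_J})$. Iterating (\ref{Aprime}) and using (\ref{manytoone}),
\[|A'(x)-\E P|+\E\big|A'(xe^{-X_1})-\E(P\mid X_1)\big|\le Cx^{-1/2}b^J\le Cx^{-1/4}.\]
The variables $\E(P\mid X_j)-\E P$ for $j\le J$ are orthogonal projections of $P$, are mutually orthogonal, and have the same law. So $\Var\,\E(P\mid X_1)\le\Var(P)/J\le C/J$. As $A'$ is bounded, the bound on $h$ follows.
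\end{proof}

Let $A_0(x)=A(x)-a_1x$, which is $\Oh(\min(x,x^2))$. Since $\sum_iV_i=1$, replacing $A$ by $A_0$ changes neither $G$ nor the formula for $R$. Taking Mellin transforms, we get for $1<\Re z<2$
\begin{equation}\label{mellin}
A_0^*(z):=\int_0^\infty A_0(x)x^{-z-1}dx=\frac{R^*(z)}{1-\Lambda(z)},\qquad \int_0^\infty G_\V(x)x^{-z-1}dx=\Phi_\V(z).
\end{equation}
Let $\Z$ be the set of zeros of $1-\Lambda$, and put $\Z_\kappa=\Z\cap\{\Re z\le\kappa\}$.

\begin{Lemma}\label{zeros}
There is an integer $m\ge1$ with the following properties.
\begin{enumerate}
\item[(i)] Each set $\{\Re z\ge\frac14,\ |\Im z-\omega|\le\frac12\}$ contains at most $m$ zeros of $1-\Lambda$, counted with multiplicity. For $\frac14\le\Re z\le\frac32$,
\[|1-\Lambda(z)|\ge c\min(1,\dist(z,\Z))^m.\]
\item[(ii)] Suppose that $\frac25\le\kappa\le1$ and that no point with $\Re z>\kappa$ is active. Then almost surely, for every $k$,
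\begin{align}
|\Phi_\V(z)|&\le C_k(1+|z|)^{-k}\min(1,\dist(z,\Z_\kappa))^{-m},&&\tfrac25\le\Re z\le\tfrac54,\label{Phibound}\\
|G(x)|+|xG'(x)|&\le Cx^\kappa\ln^mx,&&x\ge2.\label{Gbound}
\end{align}
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) On the open disc of radius 2 about $2+i\omega$ we have $|1-\Lambda|\le b+1$. At the centre, $|1-\Lambda|\ge1-\Lambda(2)>0$. By Jensen's formula, the concentric disc of radius $1.9$ contains at most $m$ zeros $\zeta$, where $m$ does not depend on $\omega$. The quotient $g(z)=(1-\Lambda(z))/\prod_\zeta(z-\zeta)$ has no zeros in that disc and is bounded below at the centre. It is bounded above by the maximum principle on the circle of radius $1.95$. Harnack's inequality for $\ln(C/|g|)$ gives $|g|\ge c$ on the disc of radius $1.8$. Taking $\omega=\Im z$ gives the lower bound.

(ii) As $\Z$ is countable, almost surely all poles of $\Phi_\V$ lie in $\Z_\kappa$. Let $\eta=\min(\frac1{20},\dist(z,\Z_\kappa))$. By (i), some circle about $z$ with radius in $[\eta/4,\eta/2]$ keeps distance $c\eta$ from $\Z$. On this circle (\ref{Phibound}) follows from (i) and (\ref{Rdecay}). The function $\Phi_\V$ has no pole inside the circle, so the maximum principle gives (\ref{Phibound}) at $z$.

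For large $x$, apply Mellin inversion to (\ref{mellin}) and move the contour to the line $\Re z=\kappa+1/\ln x$. This gives (\ref{Gbound}), since $xG'(x)$ corresponds to $z\Phi_\V(z)$. For bounded $x$ the estimate is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) and (iii)]
Let $\rho=\rho(F)$. Lemmas \ref{approx} and \ref{zeros} give $\gamma_n=\Oh(n^{2\rho+\epsilon})$. So $\sigma_n^2=\Oh(n^{2\rho+\epsilon})$ by (\ref{varrec}) and Lemma \ref{rec}.

Conversely, suppose that $\sigma_n=\Oh(n^\beta)$ with $\frac12<\beta<1$. Since $\gamma_n\le\sigma_n^2$, Lemma \ref{approx} gives $\|G(x)\|_2=\Oh(x^\beta)$. Then the second integral in (\ref{mellin}) almost surely converges absolutely for $\beta<\Re z<2$, so $\rho\le\beta$. Together with Lemma \ref{count}(iii), this proves (i).

Clearly $\rho(F)\le\rho_0$. For (iii) it remains to show that, given $z$ with $\frac12<\Re z\le1$, some $F_k$ has $R^*(z)\ne0$. Choose a smooth real function $\psi$ supported in $(1,2)$ with $I:=\int\psi(w)w^{-z-1}dw\ne0$. For large $y$ let $F=\sum_k\psi(k/y)F_k$. Then $a_n=0$ for $n\le y$, and for $n>s$
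\[\Delta a_n=\psi\big(\tfrac{n+1}y\big)-\psi\big(\tfrac ny\big)+\E\,\Delta a_{s_1+\Bin(n-\nu,e^{-X})}.\]
The Markov chain $n\mapsto s_1+\Bin(n-\nu,e^{-X})$ is non-increasing. At each step from a large state it drops by a factor $1-c$ with probability at least $c$. So its expected number of visits to $[y-1,2y]$ is bounded, and $|\Delta a_n|\le C/y$ with $C$ independent of $y$. As in (\ref{rB}), the difference $r_n-\psi(n/y)$ is therefore $\Oh(1/y)$, and it vanishes for $n\le y$. Since $\Gamma(n-z)/n!\sim n^{-z-1}$, we obtain
\[R^*(z)=y^{-z}(I+o(1))\ne0\]
for large $y$. As $R^*$ is linear in $F$, one of the $F_k$ has $R^*(z)\neq0$.
\end{proof}

\subsection{Applying the Central Limit Theorem for Triangular Arrays}

Throughout this subsection $F$ is not deterministic and $\rho(F)=\frac12$. Let
\[\chi_n:=\E(F(T^n)-a_n)^4 .\]

\subsubsection{Reduction of Theorem \ref{main}(ii) to Theorem \ref{array}}

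\begin{thm}\label{array}
Let $t=\ln n$ and $L=\lfloor t^{1/20}\rfloor$. As $n\to\infty$, in $L^1$,
\[\text{(i)}\quad\frac1{\sigma_n^2}\sum_{d(v)=L}\sigma_{n_v}^2\to1,\qquad\qquad\text{(ii)}\quad\frac1{\sigma_n^4}\sum_{d(v)=L}\chi_{n_v}\to0 .\]
\end{thm}

We first deduce asymptotic normality from this. There are at most $b^L=n^{o(1)}$ vertices of depth less than $L$. Hence
\[F(T^n)-a_n=\Xi+\Theta+\Oh(b^L),\]
where
\[\Xi=\sum_{d(v)=L}(a_{n_v}-\E a_{n_v}),\qquad\Theta=\sum_{d(v)=L}\big(F(T_v)-a_{n_v}\big).\]
The variables $\Xi$ and $\Theta$ are orthogonal. By (i), $\E\Theta^2\sim\sigma_n^2$. Since $\sigma_n^2\ge cn$, it follows that $\|\Xi\|_2=o(\sigma_n)$.

Given the $n_v$ with $d(v)=L$, the terms of $\Theta$ are independent and centred. By (i) and (ii), every subsequence has a further subsequence along which Lyapunov's conditions hold almost surely for the conditional law of $\Theta/\sigma_n$. Thus $\Theta/\sigma_n$ converges in distribution to the standard normal law, and so does $(F(T^n)-a_n)/\sigma_n$. The variance bounds in Theorem \ref{main}(ii) are contained in Lemma \ref{regular} below.

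\subsubsection{Lemmas for Theorem \ref{array}}

Let $\sigma^2(x)$ be the piecewise linear interpolation of $\sigma_n^2$. For real $t$ define
\begin{gather*}
u(t):=e^{-t}\sigma^2(e^t),\qquad y(t):=u(t)-\E u(t-X),\\
H(t):=e^{-t/2}G(e^t),\qquad Y(t):=\E H(t)^2 .
\end{gather*}
The functions $u$ and $y$ are continuous and vanish for $t\le0$. For every $J$,
\begin{equation}\label{renewal}
u(t)=\sum_{j<J}\E y(t-S_j)+\E u(t-S_J)=\sum_{j\ge0}\E y(t-S_j).
\end{equation}

\begin{Lemma}\label{regular}
We have $\Delta\sigma_n^2=\Oh(n^\epsilon)$ and $\chi_n=\Oh(n^2\ln^{4m+2}n)$. For large $t$,
\begin{gather}
y(t)=e^{-t}\gamma_{\lfloor e^t\rfloor}+\Oh(e^{-t/3}),\label{ygamma}\\
\tfrac12Y(t)-C/t\le y(t)\le2Y(t)+C/t,\label{yY}\\
|y(t)|\le Ct^{2m},\qquad c\le u(t)\le Ct^{2m+1}.\label{ubounds}
\end{gather}
\end{Lemma}

The main step is to show that the split at the root contributes a vanishing part of the variance. Polynomial bounds on $Y$ do not give this: when roots accumulate at the critical line, $Y$ could a priori have short peaks, or be small at the points visited by the walk. The next inequality excludes both possibilities. It is in the spirit of Tur\'an's inequalities for exponential sums \cite{turan}, with a random walk in place of an arithmetic progression.

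\begin{Lemma}\label{det}
Let $0<\delta<\frac13$, and let $0<q<1$ satisfy $q\Lambda(1-3\delta)<1$. Let $E$ be the complex span of the functions $\tau\mapsto\tau^je^{\lambda\tau}$ with $0\le j<m_\lambda$, where $\lambda$ runs over a finite set with $-\delta\le\Re\lambda\le0$ and $\sum_\lambda m_\lambda\le M$. Then for all $\varphi\in E$ and all $t$,
\[|\varphi(t)|^2\le(1-q^M)\sum_{j\ge0}q^j\,\E|\varphi(t-S_j)|^2 .\]
\end{Lemma}

\begin{Lemma}\label{toll}
For large $t$ we have $|y(t)|\le Ct^{-1/5}u(t)$.
\end{Lemma}

The last lemma replaces the key renewal theorem, and it needs no distinction between lattice and non-lattice walks. Its proof adapts the entropy argument for harmonic functions of random walks; see \cite{KV}.

\begin{Lemma}\label{flat}
With $L=\lfloor t^{1/20}\rfloor$, we have $\E|u(t-S_L)-u(t)|=o(u(t))$ as $t\to\infty$.
\end{Lemma}

\subsubsection{Proof of Theorem \ref{array}}

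By (\ref{nv}) and the bound on $\Delta\sigma_n^2$,
\[\E\sum_{d(v)=L}\big|\sigma_{n_v}^2-\sigma^2(nW_v)\big|\le Cb^LLn^{1/2+\epsilon}=o(n).\]
Since $\sum_{d(v)=L}W_v=1$, formula (\ref{manytoone}) and Lemma \ref{flat} give
\[\E\Big|\sum_{d(v)=L}\sigma^2(nW_v)-\sigma_n^2\Big|\le n\,\E|u(t-S_L)-u(t)|=o(\sigma_n^2).\]
This proves (i). By Lemma \ref{regular} and (\ref{nv}),
\[\E\sum_{d(v)=L}\chi_{n_v}\le Ct^{4m+2}\big(n^2\Lambda(2)^L+b^LL^2n\big)=o(n^2),\]
because $\Lambda(2)<1$ and $L/\ln t\to\infty$. This proves (ii). \qed

\subsubsection{Proofs of the Lemmas}

\begin{proof}[Proof of Lemma \ref{regular}]
By (\ref{varrec}) and (\ref{bindiff}), for $n>K$,
\begin{equation}\label{dsigma}
\Delta\sigma_n^2=\Delta\gamma_n+\sum_i\E\big(V_i\,\Delta\sigma^2_{n_i}\big).
\end{equation}
Couple the splits of $n$ and $n+1$ balls by sending the extra ball to a child $I$, chosen according to $\V$. Then $D_{n+1}=D_n+\Delta a_{n_I}-\Delta a_n$, and therefore
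\[\Delta\gamma_n=2\,\E\Big(D_n\Big(\sum_iV_i\Delta a_{n_i}-\Delta a_n\Big)\Big)+\Oh(1).\]
By (\ref{depo}), (\ref{taylor}) and (\ref{binom}), the conditional $L^2$ norm of $V_i(\Delta a_{n_i}-A'(nV_i))$ given $\V$ is at most
\[CV_i(1+nV_i)^{-1/2+\epsilon}\le Cn^{-1/2+\epsilon}.\]
The variable $\sum_iV_i\Delta a_{n_i}-\Delta a_n$ is centred, so it differs from $G'(n)$ by $\Oh(n^{-1/2+\epsilon})$ in $L^2$. By (\ref{Gbound}) with $\kappa=\frac12$ and by Lemma \ref{approx},
\[|G'(n)|\le Cn^{-1/2}\ln^mn,\qquad \|D_n\|_4\le Cn^{1/2}\ln^mn .\]
Hence $\Delta\gamma_n=\Oh(n^\epsilon)$. Now (\ref{dsigma}) and Lemma \ref{rec} give $\Delta\sigma_n^2=\Oh(n^\epsilon)$.

Let $x=e^t$ and $n=\lfloor x\rfloor$. By the bound just proved,
\[xy(t)=\sigma^2(x)-\sum_i\E\sigma^2(xV_i)=\gamma_n+\Oh(x^{1/2+\epsilon}),\]
which gives (\ref{ygamma}). By Lemma \ref{approx}, $|\sqrt{\gamma_n/x}-\sqrt{Y(t)}|\le C/\sqrt t$, and (\ref{yY}) follows. Since $Y(t)\le Ct^{2m}$, the upper bounds in (\ref{ubounds}) follow from (\ref{yY}) and (\ref{renewal}). The lower bound is Lemma \ref{count}(iii).

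For the fourth moment choose $\lambda$ with $1<\lambda<1/\Lambda(2)$. Apply the inequality $(x+x')^4\le\lambda x^4+Cx'^4$ to (\ref{decomp}). Conditional independence of the subtrees gives
\[\chi_n\le\lambda\sum_i\E\chi_{n_i}+3\lambda\,\E\Big(\sum_i\sigma_{n_i}^2\Big)^2+C\,\E D_n^4\le\lambda\sum_i\E\chi_{n_i}+Cn^2\ln^{4m+2}n .\]
Lemma \ref{rec} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{det}]
Fix $t$, and let $Q(\varphi)=\sum_{j\ge0}q^j\E|\varphi(t-S_j)|^2$. The series converges, because $|\varphi(t-x)|^2\le C_{\varphi,t}e^{3\delta x}$ for $x\ge0$. So $Q$ is a positive semidefinite Hermitian form on $E$. The translation $U_x\varphi=\varphi(\cdot-x)$ maps $E$ to itself. For $x\ge0$ its eigenvalues $e^{-\lambda x}$ have modulus at least 1. We have
\begin{equation}\label{lyap}
Q(\varphi)=|\varphi(t)|^2+q\,\E Q(U_X\varphi).
\end{equation}
By (\ref{lyap}), evaluation at $t$ vanishes on the kernel of $Q$, and this kernel is almost surely invariant under $U_X$. We may thus pass to the quotient by the kernel. It has dimension $M'\le M$, and we may assume $M'\ge1$.

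Choose a $Q$-orthonormal basis of the quotient. Let $U$ be the matrix of $U_X$, and let evaluation at $t$ be given by the row vector $w^*$. Then (\ref{lyap}) reads
\[I-ww^*=q\,\E(U^*U).\]
The eigenvalues of $U$ are among those of $U_X$, so $|\det U|\ge1$. By the concavity of $\ln\det$,
\[1-\|w\|^2=\det(I-ww^*)\ge q^{M'}\exp\big(\E\ln\det(U^*U)\big)\ge q^M .\]
Hence $|\varphi(t)|^2\le\|w\|^2Q(\varphi)\le(1-q^M)Q(\varphi)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{toll}]
Fix a large $t$, and a value of $\V$ for which Lemma \ref{zeros}(ii) holds with $\kappa=\frac12$. We first approximate $H$ on $[t/2,t]$ by a short exponential sum.

By Lemma \ref{zeros}(i), we can choose $\Omega\in[t^{1/8},t^{1/8}+1]$ and $\delta\in[t^{-1/2},2t^{-1/2}]$ such that the boundary $\mathcal C$ of the rectangle
\[\tfrac12-\delta\le\Re z\le\tfrac12+\tfrac1t,\qquad|\Im z|\le\Omega\]
keeps distance $c/t$ from $\Z_{1/2}$. The rectangle contains $M\le Ct^{1/8}$ points of $\Z_{1/2}$, counted with multiplicity. Let
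\[\varphi(\tau)=\frac1{2\pi i}\oint_{\mathcal C}\Phi_\V(z)e^{(z-1/2)\tau}dz .\]
By the residue theorem, $\varphi$ belongs to a space $E$ as in Lemma \ref{det}.

The value $H(\tau)$ is the same integral taken along the whole line $\Re z=\frac12+\frac1t$. On this line and on $\mathcal C$ we have $|\Phi_\V(z)|\le C_kt^m(1+|z|)^{-k}$. Let $t/2\le\tau\le t$. The left side of $\mathcal C$ contributes $\Oh(t^me^{-\delta t/2})$ to $H(\tau)-\varphi(\tau)$. The horizontal sides and the two tails of the line contribute $\Oh(t^m\Omega^{1-k})$. Taking $k$ large, we obtain
\begin{equation}\label{Hphi}
|H(\tau)-\varphi(\tau)|\le C/t\quad(t/2\le\tau\le t),\qquad|\varphi(t-x)|\le Ct^me^{\delta x}\quad(x\ge0).
\end{equation}

Apply Lemma \ref{det} with $q=1-t^{-1/3}$. Since $\Lambda(1-3\delta)=1+\Oh(t^{-1/2})$, we have $q\Lambda(1-3\delta)\le1-\frac12t^{-1/3}$. Also $1-q^M\le Mt^{-1/3}\le Ct^{-1/5}$. Let $J=\lfloor\sqrt t\rfloor$. By (\ref{Hphi}), the terms of the series with $j\ge J$ have sum at most
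\[Ct^{2m}\sum_{j\ge J}\big(1-\tfrac12t^{-1/3}\big)^j=o(1).\]
For $j<J$, the events $S_j>t/2$ contribute $o(1)$ in total, by (\ref{ld}). On the remaining events we replace $\varphi$ by $H$, using (\ref{Hphi}). Averaging over $\V$, which is independent of the walk, we get
\begin{equation}\label{Ykey}
Y(t)\le Ct^{-1/5}\Big(1+\sum_{j<J}\E\big(Y(t-S_j);\,S_j\le t/2\big)\Big).
\end{equation}

On the other hand, $u\ge0$. So (\ref{renewal}), (\ref{yY}), (\ref{ubounds}) and (\ref{ld}) give
\[u(t)\ge\sum_{j<J}\E y(t-S_j)\ge\frac12\sum_{j<J}\E\big(Y(t-S_j);\,S_j\le t/2\big)-\frac{CJ}t-o(1).\]
Since $u(t)\ge c$, it follows from (\ref{Ykey}) that $Y(t)\le Ct^{-1/5}u(t)$. Now (\ref{yY}) gives the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{flat}]
Let $P_j=u(t-S_j)$ and $\eta=\sum_{j<L^2}\E|y(t-S_j)|$. By (\ref{renewal}), $|\E P_j-u(t)|\le\eta$ for $j\le L^2$. Lemma \ref{toll}, (\ref{ubounds}) and (\ref{ld}) give
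\[\eta\le CL^2t^{-1/5}(u(t)+\eta)+o(1).\]
Hence $\eta=o(u(t))$. Using (\ref{renewal}) again,
\begin{equation}\label{mart}
\E P_{L^2}\sim u(t),\qquad \E\big|P_L-\E(P_{L^2}\mid X_1,\dots,X_L)\big|\le\eta .
\end{equation}

Let $g=P_{L^2}/\E P_{L^2}$. This is a probability density with respect to the law of $(X_1,\dots,X_{L^2})$. By (\ref{ubounds}), $g\le Ct^{2m+1}$, so $\E(g\ln g)\le C\ln t$. Divide the steps into $L$ blocks of length $L$, and let $g_i$ be the conditional expectation of $g$ given block $i$. Relative entropy with respect to a product measure is superadditive, so
\[\sum_{i=1}^L\E(g_i\ln g_i)\le\E(g\ln g).\]
The $L$ terms are equal, because $g$ depends only on the sum of the steps. By Pinsker's inequality, $\E|g_1-1|\le C\sqrt{(\ln t)/L}\to0$. Together with (\ref{mart}), this proves the lemma.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Proofs of Theorems \ref{converse} and \ref{linear}}

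\begin{proof}[Proof of Theorem \ref{converse}]
By Theorem \ref{main}, it suffices to rule out asymptotic normality when $\rho:=\rho(F)>\frac12$. We show that along a subsequence the tails would have to be lighter than normal tails.

Fix $\beta\in(\frac12,\rho)$. In case (a), choose it so that no point of $\Z$ has real part $\beta$. For $0<\delta<1$ let $\mathcal I$ be the set of vertices with $W_w>\delta$, and let $\mathcal L$ be the set of their children outside $\mathcal I$. Both sets are almost surely finite, and $\sum_{v\in\mathcal L}W_v=1$. Put
\begin{equation}\label{Psi}
\Psi_n:=\sum_{v\in\mathcal L}A(nW_v)-A(n)=\sum_{w\in\mathcal I}\big(G_{\V_w}(nW_w)-R(nW_w)\big).
\end{equation}
We claim that there are a subsequence of values of $n$ and a constant $C$, both independent of $\delta$, such that along the subsequence $\sigma_n/\sqrt n\to\infty$ and
\begin{align}
\sigma_j&\le C\sigma_n(j/n)^\beta\quad\text{for }j\le n,\label{claim1}\\
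\limsup|\Psi_n|/\sigma_n&\le C\delta^{\beta-1}\quad\text{a.s. on the event }|\mathcal I|\le C_1/\delta .\label{claim2}
\end{align}

\emph{Case (b).} By Theorem \ref{main}(i), $\sigma_n/n^\beta$ is unbounded. Take the values of $n$ at which it sets a new record; then (\ref{claim1}) holds. Since $\V$ takes finitely many values, Lemma \ref{approx} gives
\[|G_\V(x)|\le C\|G(x)\|_2\le C\sigma_{\lfloor x\rfloor}+C(1+\sqrt x).\]
So (\ref{Psi}) yields $\limsup|\Psi_n|/\sigma_n\le C\sum_{w\in\mathcal I}W_w^\beta$. Here $\max_iV_i$ is bounded away from 1, so at most $C2^j$ vertices have $2^{-j-1}<W_w\le2^{-j}$. This gives (\ref{claim2}).

\emph{Case (a).} By (\ref{mellin}), (\ref{Rdecay}) and Lemma \ref{zeros}(i), for all $x>0$,
\begin{equation}\label{expansion}
A_0(x)=\sum_{\zeta\in\Z,\ \Re\zeta>\beta}\operatorname{Res}_{z=\zeta}\big(A_0^*(z)x^z\big)+\Oh(x^\beta).
\end{equation}
The sum is finite. (This expansion holds for every $F$, and for every $\beta\in(\frac13,1)$ which is not the real part of a point of $\Z$.) Let $p+1$ be the largest order of a pole that $\Phi_\V$ has with positive probability on the line $\Re z=\rho$. Inserting (\ref{expansion}) in the first expression for $\Psi_n$, we obtain the residues of $n^z$ times
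\[A_0^*(z)\Big(\sum_{v\in\mathcal L}W_v^z-1\Big)=\sum_{w\in\mathcal I}W_w^z\big(\Phi_{\V_w}(z)-R^*(z)\big).\]
The right side shows that this function almost surely has no poles with $\Re z>\rho$, and has poles of order at most $p+1$ on $\Re z=\rho$. The left side shows that it is at most $C\sum_{v\in\mathcal L}W_v^\beta$ in modulus on small fixed circles about the points $\zeta$. Cauchy's estimates for the Laurent coefficients and H\"older's inequality now give
\begin{equation}\label{Psibound}
|\Psi_n|\le Cn^\rho\ln^pn\sum_{v\in\mathcal L}W_v^\beta\le C|\mathcal L|^{1-\beta}n^\rho\ln^pn .
\end{equation}
The same calculation, with $\mathcal I$ replaced by the root alone, gives $|G(n)|\le Cn^\rho\ln^pn$. So $\sigma_n\le Cn^\rho\ln^pn$ by Lemmas \ref{approx} and \ref{rec}.

If $\|G(x)\|_2=o(x^\rho\ln^px)$, then (\ref{mellin}) would give $\|\Phi_\V(\zeta+\eta)\|_2=o(\eta^{-p-1})$ as $\eta\downarrow0$, for every $\zeta$ with $\Re\zeta=\rho$. By Fatou's lemma this contradicts the choice of $p$. Hence, by Lemma \ref{approx}, $\sigma_n\ge cn^\rho\ln^pn$ along a subsequence. Along it, (\ref{claim1}) and (\ref{claim2}) follow from the upper bound on $\sigma_j$ and from (\ref{Psibound}). The claim is proved.

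Now suppose that $F$ is asymptotically normal. Fix a large $x$, let $\delta=x^{-2}$, and let $n$ run along the subsequence. By (\ref{depo}) and (\ref{nv}),
\[\frac{F(T^n)-a_n}{\sigma_n}=\frac{\Psi_n}{\sigma_n}+\sum_{v\in\mathcal L}\frac{F(T_v)-a_{n_v}}{\sigma_n}+o_p(1).\]
By Lemma \ref{count}(ii) and (\ref{claim2}), outside an event of probability at most $e^{-x^2}$ the first term on the right is eventually at most $Cx^{2-2\beta}$. This is less than $x/3$ when $x$ is large.

Condition on the split vectors in $\mathcal I$ and on the $n_v$ for $v\in\mathcal L$. The terms of the sum are then independent, and their number does not depend on $n$. Those with $W_v=0$ are negligible. For the others $n_v\to\infty$ in probability, so by our supposition they are asymptotically normal. By (\ref{claim1}), their total variance is asymptotically at most
\[C\sum_{v\in\mathcal L}W_v^{2\beta}\le C\delta^{2\beta-1}.\]
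So the upper limit of the probability that the sum exceeds $x/2$ is at most $\exp(-cx^2\delta^{1-2\beta})=\exp(-cx^{4\beta})$. It follows that a standard normal variable exceeds $x$ with probability at most $e^{-x^2}+\exp(-cx^{4\beta})$. This is false for large $x$, because $4\beta>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
We may assume that $F$ is not deterministic and that $\delta<\frac1{10}$. By (\ref{Gbound}), $Y(t)\le Ce^{-\delta t}$ for $t\ge0$. So Lemma \ref{approx} and (\ref{ygamma}) give
\begin{equation}\label{yh}
|y(t)|\le Ce^{-\delta t}+Ch(e^t),\qquad t\ge0 .
\end{equation}
Let $P_j=A'(e^{t-S_j})$. By (\ref{Aprime}),
\[h(e^{t-S_j})=\E(P_{j+1}^2\mid S_j)-P_j^2+2P_jR'(e^{t-S_j}).\]
Sum this over the $j$ with $S_j\le t$ and take expectations. The first two terms telescope to a bounded quantity. The last term contributes at most $C\sum_j\E(e^{-(t-S_j)/2};S_j\le t)\le C$. So (\ref{renewal}) and (\ref{yh}) show that $u$ is bounded, which is the first assertion.

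Under the hypotheses of the second assertion, there is $\delta>0$ such that the simple zero $z=1$ is the only point of $\Z$ with $\Re z\ge\frac12-\delta$. This point is not active, since $\Lambda_\V(1)=\Lambda(1)$. Thus (\ref{yh}) holds. Mellin inversion for $zA_0^*(z)$ gives $A'(x)=\alpha+\Oh(x^{-1/2})$ for all $x>0$, with a constant $\alpha$. Hence $h(x)\le C\,\E(e^X)/x\le Cb/x$. So $y$ is continuous and decays exponentially, and it is therefore directly Riemann integrable.

The variable $X$ is non-lattice, since otherwise $\Z$ would contain infinitely many points with real part 1. The key renewal theorem applied to (\ref{renewal}) gives
\[\frac{\sigma_n^2}{n}\longrightarrow\frac1{\E X}\int_0^\infty y(t)\,dt .\]
Fringe functionals form a vector space. So joint normality follows from Theorem \ref{main}(ii) and the Cram\'er--Wold device.
\end{proof}

\end{document}
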